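\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\e{\epsilon}
\def\g{\gamma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Bi-Lipschitz Spheres over Jordan Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vellis and Wu proved that the double domes over a planar Jordan domain are
quasisymmetric spheres, for all admissible height functions, exactly when the
level sets of the distance function near the boundary are uniformly chord-arc.
We give a short proof that does not use the Bonk--Kleiner theorem. It also
shows that these surfaces are bi-Lipschitz spheres.
\end{abstract}

\maketitle

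\section{Introduction}\label{sec:intro}

A quasisymmetric sphere is a metric space that can be mapped onto $\Sph^2$ with
controlled distortion of relative distances. Such maps are often hard to
construct. Their existence is usually deduced from the uniformization theorem
of Bonk and Kleiner \cite{BK}, which applies to every Ahlfors $2$-regular,
linearly locally connected metric $2$-sphere.

This article concerns the double domes
\[
\Sigma(\Omega,\varphi)=\{(x,\pm\varphi(\dist(x,\partial\Omega)))\colon
x\in\overline\Omega\}\subset\R^3
\]
introduced by Vellis and Wu \cite{VW2}, equipped with the Euclidean distance.
Here $\Omega\subset\R^2$ is a Jordan domain, and the gauge $\varphi$ belongs to
the class $\mathcal F$ of homeomorphisms of $[0,\infty)$ that satisfy
$\liminf_{t\to0}\varphi(t)/t>0$ and are Lipschitz on $[r,\infty)$ for each
$r>0$. The horizontal sections of the surface are copies of the level sets
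\[
\g_t=\{x\in\overline\Omega\colon\dist(x,\partial\Omega)=t\}.
\]
Where $\varphi$ is steep, the surface is close to a vertical wall over $\g_t$.
V\"ais\"al\"a \cite{Va} found that the walls over Jordan arcs which embed
quasisymmetrically in the plane are those with a chord-arc base. Accordingly,
$\Omega$ has the \emph{level chord-arc property} if there are $c\ge1$ and
$t_0>0$ such that $\g_t$ is a $c$-chord-arc curve for all $0<t\le t_0$.

\begin{thm}\label{thm:main}
For a planar Jordan domain $\Omega$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ has the level chord-arc property.
\item $\Sigma(\Omega,\varphi)$ is bi-Lipschitz homeomorphic to $\Sph^2$ for
every $\varphi\in\mathcal F$.
\item $\Sigma(\Omega,\varphi)$ is quasisymmetric to $\Sph^2$ for every
$\varphi\in\mathcal F$.
\end{enumerate}
When they hold, $\g_0=\partial\Omega$ is a chord-arc curve as well.
\end{thm}

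The equivalence of (1) and (3) is the main theorem of Vellis and Wu
\cite[Theorem 1.2]{VW2}. To obtain (3), they verify linear local connectivity
and Ahlfors regularity and apply \cite{BK}. For the converse they show that
$\partial\Omega$ is a quasicircle, that the level sets are Jordan curves, that
these curves are uniform quasicircles, and that $\partial\Omega$ is chord-arc.
These steps, and the final passage to (1), draw on their earlier study of level
sets \cite{VW1}. Vellis \cite{Ve} later treated the individual gauges
$t^\alpha$ along the same lines.

We prove (1)$\Rightarrow$(2) by constructing the map. A single Lipschitz vector
field carries the level curves onto one another, and interpolating arclength
along its flow makes a collar of $\partial\Omega$ into a product. For
(3)$\Rightarrow$(1), we place steep walls at the levels where short paths are
missing. One length--area estimate then produces such paths in the level sets
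themselves, before anything is known about their topology. The Jordan and
chord-arc properties both follow from this. Beyond elementary analysis and
topology, we need only Tukia's bi-Lipschitz Schoenflies theorem and Moore's
criterion for Jordan domains. No result of \cite{VW1,VW2} is used.

Several of the ideas are borrowed. The length--area estimate is a discrete form
of V\"ais\"al\"a's argument \cite{Va}. Its use on double domes, with a gauge
fitted to a sequence of counterexamples, comes from \cite[Section 6.3]{VW2},
where it is applied to $\partial\Omega$. Flows transverse to the level sets of
a distance function are standard in the critical point theory of Grove and
Shiohama \cite{GS}; see also Ferry \cite{Fe} and Fu \cite{Fu} on the regularity
of these sets, and \cite{DKP} on straightening them piecewise. Our vector field
is given by Moreau's proximal map \cite{Mor}, as in Lasry--Lions regularization
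\cite{LL}. Recognizing a Jordan curve from the local connectivity of one
complementary domain is a familiar step in the theory of quasidisks \cite{Ge}.

The collar is built in Section \ref{sec:collar}. In Section \ref{sec:qc} we
reduce the level chord-arc property to the existence of short paths in level
sets. Section \ref{sec:spheres} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

An embedding $F$ is \emph{$L$-bi-Lipschitz} if $F$ and $F^{-1}$ are
$L$-Lipschitz. It is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$
of $[0,\infty)$, if
\[
|p-q|\le s|p-q'|\quad\text{implies}\quad|F(p)-F(q)|\le\eta(s)|F(p)-F(q')|.
\]
Bi-Lipschitz maps are quasisymmetric, and so are inverses of quasisymmetric
maps.

A \emph{$c$-chord-arc curve} is a rectifiable Jordan curve on which the shorter
arc between any two points $x,y$ has length at most $c|x-y|$. If $\sigma$ is a
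subarc of such a curve, or the whole curve, then cutting $\sigma$ into two
halves shows that its length satisfies
\begin{equation}\label{eq:length}
\diam\sigma\le\ell(\sigma)\le2c\diam\sigma .
\end{equation}

The two classical theorems that we use are as follows.

\begin{thm}[{Tukia \cite[Theorem A]{Tu}}]\label{thm:tukia}
An $L$-bi-Lipschitz embedding of $\Sph^1$ in $\R^2$ extends to an
$L'$-bi-Lipschitz homeomorphism of $\R^2$, where $L'$ depends only on $L$.
\end{thm}

\begin{thm}[{Moore \cite{Moo}; see also \cite[Chapter VI]{Ne}}]\label{thm:moore}
Let $U$ be a domain in $\R^2\cup\{\infty\}$ whose complement is connected and
has interior points. Suppose that each neighborhood $W$ of each
$w\in\partial U$ contains a neighborhood $W'$ of $w$ such that any two points
of $U\cap W'$ are joined by a path in $U\cap W$. Then $\partial U$ is a Jordan
curve.
\end{thm}

Throughout, $d(x)=\dist(x,\R^2\setminus\Omega)$ for $x\in\R^2$. This function
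is bounded and $1$-Lipschitz. We record three elementary facts.

\smallskip
(\emph{descent}) Along a segment from $x\in\Omega$ to a nearest point of
$\partial\Omega$, the function $d$ decreases at unit speed. Hence, for $t>0$,
the unbounded open set $\{d<t\}$ is connected and has boundary $\g_t$. If
$\g_t$ is a Jordan curve, its exterior is therefore $\{d<t\}$ and its interior
is $\{d>t\}$.

\smallskip
(\emph{concavity}) For fixed $x$, the function
\[
z\mapsto d(z)^2-|z-x|^2=\inf_{p\notin\Omega}\,(|z-p|^2-|z-x|^2)
\]
is concave on $\R^2$, being an infimum of affine functions.

\smallskip
(\emph{chains}) If a connected set $E$ is covered by $N$ open disks and
$x,y\in E$, then there are points $x=y_0,\dots,y_k=y$ of $E$, with $k\le N$,
such that any two consecutive points lie in a common disk.

\smallskip
Open disks and balls are denoted by $B^2(x,r)$ and $B^3(x,r)$, the unit disk by
$\mathbb B^2$, and the length of an interval $I$ by $|I|$. The notation
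$u\lesssim v$ means $u\le Cv$ for a constant $C$, and $u\simeq v$ means
$u\lesssim v\lesssim u$.

\section{Level sets and bi-Lipschitz collars}\label{sec:collar}

In this section we assume that $\g_t$ is a $c$-chord-arc curve for every
$0<t\le2$. Constants depend only on $\Omega$ and $c$. The curves are nested, so
\eqref{eq:length} gives $\ell(\g_t)\simeq1$ for these $t$.

\begin{prop}\label{prop:collar}
Let $A=\{x\in\overline\Omega\colon d(x)\le1\}$. There is a map
$\Theta\colon A\to\Sph^1$ such that $(\Theta,d)$ is a bi-Lipschitz
homeomorphism of $A$ onto $\Sph^1\times[0,1]$.
\end{prop}

\subsection{A flow across the level sets}

\begin{lem}\label{lem:field}
There are $a>0$ and a $1$-Lipschitz vector field $V$ on $\R^2$, with $|V|\le d$,
such that
\[
d(x+\tau V(x))^2\ge(1+2a\tau)\,d(x)^2
\quad\text{when } 0<d(x)\le2 \text{ and } 0\le\tau\le1.
\]
\end{lem}

\begin{proof}
Set $q_x(z)=d(z)^2-2|z-x|^2$. Since $q_x(z)+|z|^2$ is concave, $q_x$ has a
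unique maximum point $Tx$, and $q_x(Tx)-q_x(z)\ge|Tx-z|^2$ for all $z$. Take
$z=Ty$, exchange $x$ and $y$, and add the two inequalities. The result is
\[
4\langle Tx-Ty,\,x-y\rangle\ge2|Tx-Ty|^2,
\]
which says that $V(x)=Tx-x$ is $1$-Lipschitz. If $x\notin\Omega$, then
$q_x(z)\le-|z-x|^2$ and $q_x(x)=0$, so $V(x)=0$. It follows that $|V|\le d$
everywhere.

Now let $t=d(x)\in(0,2]$. Theorem \ref{thm:tukia}, applied to a constant speed
parametrization of $\g_t$, gives an $L$-bi-Lipschitz homeomorphism $G$ of
$\R^2$ with $G(\Sph^1)=\g_t$, where $L\ge1$ is independent of $t$. Put
$r=t/(2L^3)\le1$ and $z=G((1-r)G^{-1}(x))$. Then $|z-x|\le Lr$, and $z$ lies
inside $\g_t$ at distance at least $r/L$ from it. By descent, $d(z)\ge t+r/L$.
Thus, with $a=1/(4L^4)$,
\[
q_x(Tx)\ge q_x(z)\ge t^2+2tr/L-2L^2r^2=(1+2a)t^2 .
\]
Concavity on the segment $[x,Tx]$ now gives
\[
d(x+\tau V(x))^2\ge(1-\tau)t^2+\tau q_x(Tx)\ge(1+2a\tau)t^2.\qedhere
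\]
\end{proof}

\begin{lem}\label{lem:flow}
There are maps $P_t\colon\{0<d\le1\}\to\g_t$, $0<t\le1$, such that
\begin{enumerate}
\item[(i)] $P_t\circ P_s=P_t$ and $|P_tx-x|\le|d(x)-t|/a$;
\item[(ii)] $P_t\colon\g_s\to\g_t$ is a homeomorphism, which is bi-Lipschitz
with a uniform constant when $1/2\le s/t\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
The flow of $V$ exists for all times and fixes the points outside $\Omega$. By
Gronwall's inequality, its time $\tau$ map is $e^{|\tau|}$-Lipschitz. Let
$x(\tau)$ be an orbit in $\Omega$. By Lemma \ref{lem:field}, the Lipschitz
function $v(\tau)=d(x(\tau))$ satisfies
\[
v'\ge av\ge a|x'|\quad\text{almost everywhere on }\{v\le2\}.
\]
So the orbit meets each $\g_t$, $0<t\le1$, exactly once, and its length between
$\g_s$ and $\g_t$ is at most $|s-t|/a$. Define $P_tx$ to be the point where the
orbit of $x$ meets $\g_t$. Then (i) holds.

Let $x,y\in\g_s$ and $1/2\le s/t\le2$. Flow both points toward $\g_t$ until the
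first of them, say $x$, arrives. This takes time at most $(\log2)/a$, so $y$
has moved to a point $y'$ with $|y'-P_tx|\le2^{1/a}|x-y|$. By (i),
\[
|P_ty-y'|\le|d(y')-t|/a\le|y'-P_tx|/a .
\]
Hence $|P_tx-P_ty|\lesssim|x-y|$. The same applies to the inverse map
$P_s\colon\g_t\to\g_s$. For general $s$ and $t$, compose finitely many such
maps.
\end{proof}

\subsection{Proof of Proposition \ref{prop:collar}}
Fix $n\ge1$. We first work on $\{2^{-n}\le d\le1\}$, with constants independent
of $n$. Let $f\colon[0,1]\to\g_{2^{-n}}$ go once around the curve at constant
speed. For $2^{-n}\le t\le1$, the loop $g_t=P_t\circ f$ goes once around
$\g_t$. Write $\ell_t(I)=\ell(g_t(I))$ for intervals $I\subset[0,1]$. By Lemma
\ref{lem:flow},
\begin{equation}\label{eq:neighbors}
\ell_s(I)\simeq\ell_t(I)\quad\text{when }1/2\le s/t\le2 .
\end{equation}
By \eqref{eq:length}, $\ell_t(I)\simeq\diam g_t(I)$ and $|I|\simeq\diam f(I)$.
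The two diameters differ by at most $2t/a$, because $|g_t-f|\le t/a$. Since
also $\ell_t([0,1])\simeq1$, there is a constant $m\in\mathbb N$ such that
\begin{equation}\label{eq:coarse}
\ell_t(I)\simeq|I|\quad\text{when }|I|\ge\min\{1,2^mt\}.
\end{equation}

For each $t=2^{-k}$, $0\le k\le n$, divide $[0,1]$ into intervals of length
$\min\{1,2^mt\}$. Let $h_t$ be the increasing homeomorphism of $[0,1]$ that
fixes the division points and for which, between consecutive division points,
$h_t(u)$ is an affine function of $\ell_t([0,u])$. Then $|h_t(u)-u|\le2^mt$,
and \eqref{eq:coarse} gives $|h_t(I)|\simeq\ell_t(I)$ for \emph{every} interval
$I$.

Between consecutive values $2^{-k}$, define $h_t$ by linear interpolation in
$t$. Convex combinations of increasing homeomorphisms of $[0,1]$ are again such
homeomorphisms. The two estimates just obtained, together with
\eqref{eq:neighbors}, yield
\begin{equation}\label{eq:h}
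|h_t(I)|\simeq\ell_t(I)\quad\text{and}\quad|h_s(u)-h_t(u)|\lesssim|s-t|
\end{equation}
for all $s,t\in[2^{-n},1]$.

Define $\Theta_n(g_t(u))=e^{2\pi ih_t(u)}$. By the first part of \eqref{eq:h}
and the chord-arc condition, the maps $\Theta_n\colon\g_t\to\Sph^1$ are
uniformly bi-Lipschitz. Given any $x,y\in\{2^{-n}\le d\le1\}$, put
$x'=P_{d(y)}x$ and $\Delta=|d(x)-d(y)|\le|x-y|$. Lemma \ref{lem:flow}(i) and
the second part of \eqref{eq:h} give
$|x-x'|+|\Theta_n(x)-\Theta_n(x')|\lesssim\Delta$. Therefore
\begin{align*}
|x-y|\simeq|x'-y|+\Delta
&\simeq|\Theta_n(x')-\Theta_n(y)|+\Delta\\
&\simeq|\Theta_n(x)-\Theta_n(y)|+|d(x)-d(y)| .
\end{align*}

By the Arzel\`a--Ascoli theorem, a subsequence of $\Theta_n$ converges on
$\{0<d\le1\}$. The limit is Lipschitz and extends to a map $\Theta$ on the
closure $A$, and $(\Theta,d)$ is bi-Lipschitz. On each Jordan curve $\g_t$,
$0\le t\le1$, the map $\Theta$ is a continuous injection into $\Sph^1$, and so
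it is onto. \qed

\section{Quasiconvexity and the level chord-arc property}\label{sec:qc}

Let $\Omega$ again be any Jordan domain. We say that $\Omega$ has \emph{locally
quasiconvex level sets} if there are $C\ge1$ and $\delta>0$ such that, whenever
$0<t\le\delta$, any $x,y\in\g_t$ with $|x-y|\le\delta$ are joined in $\g_t$ by
a path of length at most $C|x-y|$.

\begin{prop}\label{prop:local}
A Jordan domain with locally quasiconvex level sets has the level chord-arc
property.
\end{prop}

\begin{proof}
Choose a compact connected set $K\subset\Omega$ that comes within $\delta/2$ of
every point of $\Omega$, and let $0<t<\min\{\delta,\min_Kd\}$.

\emph{Step 1. The set $\g_t$ is a Jordan curve.} Suppose that $x,y\in\Omega$,
$|x-y|\le\delta/2$ and $d(x)\le\min\{d(y),\delta\}$. Descend from $y$ to
$\g_{d(x)}$, which takes length at most $|x-y|$, and continue to $x$ within
that level set. This gives
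\begin{equation}\label{eq:path}
\begin{gathered}
\text{a path from $y$ to $x$ of length at most $(2C+1)|x-y|$}\\
\text{on which $d(x)\le d\le d(y)$.}
\end{gathered}
\end{equation}

Consider the domain $U=\{d<t\}\cup\{\infty\}$, whose boundary is $\g_t$. Its
complement $\{d\ge t\}$ contains $K$ in its interior. The complement is also
connected: without leaving it, we can join any of its points to $\g_t$ by
descent, and then to $K$ by \eqref{eq:path}. Finally, if $w\in\g_t$ and
$\rho<\min\{t,\delta/4\}$, then \eqref{eq:path} joins any two points of
$U\cap B^2(w,\rho)$ within $U\cap B^2(w,(4C+3)\rho)$. By Theorem
\ref{thm:moore}, $\g_t$ is a Jordan curve.

\emph{Step 2. The chord-arc constant is independent of $t$.} Cover
$\overline\Omega$ by $N$ open disks of diameter $\delta$. Using chains, we can
join any $x,y\in\g_t$ by a path in $\g_t$ of length at most $CN\delta$. So,
whether or not $|x-y|\le\delta$, they are joined in $\g_t$ by a path of length
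at most $CN|x-y|$. This path contains one of the two arcs between $x$ and $y$.
If one of the arcs has sufficiently small diameter, the other is too large to
be contained in the path. Thus small subarcs are rectifiable, and $\g_t$ is a
$CN$-chord-arc curve.
\end{proof}

\section{Bi-Lipschitz and quasisymmetric spheres}\label{sec:spheres}

We begin by deducing the theorem from the two propositions proved below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). Dilation by $\kappa>0$ takes $\Sigma(\Omega,\varphi)$ to
$\Sigma(\kappa\Omega,\kappa\varphi(\cdot/\kappa))$, and the new gauge is again
in $\mathcal F$. We may therefore assume that $t_0=2$. Then Proposition
\ref{prop:bilip} gives (2). By Proposition \ref{prop:collar}, $\partial\Omega$
is a bi-Lipschitz image of $\Sph^1$, hence a chord-arc curve. Clearly (2)
implies (3). Propositions \ref{prop:walls} and \ref{prop:local} show that (3)
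implies (1).
\end{proof}

\subsection{The bi-Lipschitz parametrization}

\begin{prop}\label{prop:bilip}
If $\g_t$ is a $c$-chord-arc curve for all $0<t\le2$ and $\varphi\in\mathcal F$,
then $\Sigma=\Sigma(\Omega,\varphi)$ is bi-Lipschitz homeomorphic to $\Sph^2$.
\end{prop}

\begin{proof}
Constants may now depend on $\varphi$. Let $b=1+\varphi(1)$. We map $\Sigma$
onto the boundary $Z$ of the cylinder $\mathbb B^2\times(-b,b)$. This suffices,
since radial projection from $Z$ to $\Sph^2$ is bi-Lipschitz.

Take $\Theta$ from Proposition \ref{prop:collar}. By Theorem \ref{thm:tukia},
$\Theta|_{\g_1}$ extends to a bi-Lipschitz map of $\{d\ge1\}$ onto
$\overline{\mathbb B^2}$, which we also call $\Theta$. For $x\in\g_t$ set
\[
H(x,\pm\varphi(t))=\bigl(\Theta(x),\,\pm\min\{t+\varphi(t),b\}\bigr).
\]
Then $H\colon\Sigma\to Z$ is a bijection. It takes the \emph{belt} $t\le1$ to
the side of $Z$, and the two \emph{caps} $t\ge1$ to the top and bottom.

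Each cap is a Lipschitz graph over $\{d\ge1\}$, so $H$ is bi-Lipschitz on it.
Let $(x,z)$ and $(y,w)$ lie in the belt. If $zw\ge0$, the heights of their
images differ by exactly $|d(x)-d(y)|+|z-w|$, because $\varphi$ is increasing.
If $zw<0$, they differ by $d(x)+d(y)+|z-w|$. This is comparable to the previous
expression, because $t\lesssim\varphi(t)$ on $[0,1]$ gives
$d(x)+d(y)\lesssim|z-w|$. By Proposition \ref{prop:collar}, $H$ is bi-Lipschitz
on the belt.

It remains to compare points in different pieces. For $p$ in the belt and $q$
in a cap, there is a point $o$ common to both pieces with
\[
\max\{|p-o|,|o-q|\}\le|p-q|.
\]
Indeed, the segment between the projections of $p$ and $q$ meets $\g_1$. Take
for $o$ the point of the cap that projects to such an intersection; its height
lies between those of $p$ and $q$. The side and either end of $Z$ have the same
property, with $o$ on the vertical line through $p$. Passing through $o$ gives
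Lipschitz bounds for $H$ and $H^{-1}$ on these pairs. Lastly, the two caps are
disjoint compact sets, as are their images. Hence $H$ is bi-Lipschitz.
\end{proof}

\subsection{Steep gauges and the length--area method}
V\"ais\"al\"a's argument \cite{Va} needs only a finite array of points.

\begin{lem}\label{lem:grid}
Let $X=\{p_{ij}\colon1\le i\le N,\ 0\le j\le m\}\subset\R^3$, $m\ge1$, consist
of points at mutual distances at least $\e>0$. Suppose that
\[
|p_{ij}-p_{i,j-1}|\le3\e\quad\text{and}\quad\diam X\le M|p_{im}-p_{i0}|
\]
for all $i$ and all $j\ge1$. If $F\colon X\to\Sph^2$ is an
$\eta$-quasisymmetric embedding, then $N\le64\,\eta(3)^2\eta(M)^2\,m$.
\end{lem}

\begin{proof}
Put $D=\diam F(X)$ and $\rho_{ij}=|F(p_{ij})-F(p_{i,j-1})|$ for $j\ge1$. For
every $q\in X\setminus\{p_{ij}\}$ we have
$\rho_{ij}\le\eta(3)|F(p_{ij})-F(q)|$. So the balls
$B^3(F(p_{ij}),\rho_{ij}/(2\eta(3)))$ are disjoint, have radii at most $D/2$,
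and lie in a ball of radius $2D$ centered on $\Sph^2$. A ball of radius $\rho$
centered on $\Sph^2$ meets $\Sph^2$ in area $\pi\min\{\rho,2\}^2$. Hence
\[
\sum_{i,j}\rho_{ij}^2\le16\,\eta(3)^2D^2 .
\]
For each $i$, quasisymmetry gives $D\le2\eta(M)|F(p_{im})-F(p_{i0})|$. By the
triangle and Cauchy--Schwarz inequalities,
$D^2\le4\eta(M)^2m\sum_j\rho_{ij}^2$. Summing over $i$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:walls}
If $\Sigma(\Omega,\varphi)$ is quasisymmetric to $\Sph^2$ for every
$\varphi\in\mathcal F$, then $\Omega$ has locally quasiconvex level sets.
\end{prop}

\begin{proof}
Suppose not. Then for each $n\ge1$ there are $0<t_n\le4^{-n}$ and
$x_n,y_n\in\g_{t_n}$, with $0<r_n=|x_n-y_n|\le4^{-n}$, that are not joined in
$\g_{t_n}$ by a path of length at most $nr_n$. By the Arzel\`a--Ascoli theorem,
there is $0<\e_n<\min\{r_n,t_n\}$ such that
\begin{equation}\label{eq:nopath}
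\text{no path of length at most $nr_n$ joins $x_n$ to $y_n$ in }
\{|d-t_n|\le6\e_n\}.
\end{equation}
Define
\[
\varphi(s)=s+\sum_{n\ge1}\frac{2^{-n}}{\e_n}\,
\bigl|[0,s]\cap[t_n-\e_n,t_n+\e_n]\bigr| .
\]
The series converges uniformly, and only finitely many terms are nonconstant on
any $[s_0,\infty)$ with $s_0>0$. Thus $\varphi\in\mathcal F$, and there is an
$\eta$-quasisymmetric homeomorphism
$F\colon\Sigma(\Omega,\varphi)\to\Sph^2$. Pulling back shortest great circle
arcs by the quasisymmetric map $F^{-1}$, we can join any two points $p,q$ of
the surface by an arc on it that stays within distance $\lambda|p-q|$ of $p$.
Here $\lambda$, like the constants below, depends only on $\eta$.

Fix $n$ with $2^n\ge\lambda+2$, and drop the subscript $n$. The gauge increases
by at least $2^{-n}\ge(\lambda+2)r$ on each of $[t-\e,t]$ and $[t,t+\e]$, so
\begin{equation}\label{eq:wall}
[\varphi(t)-(\lambda+2)r,\ \varphi(t)+(\lambda+2)r]
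\subset\varphi([t-\e,t+\e]).
\end{equation}
Join $(x,\varphi(t))$ to $(y,\varphi(t))$ by an arc as above, and let $E$ be
its projection to the plane. By \eqref{eq:wall}, the arc lies in the upper half
of the surface and $|d-t|\le\e$ on $E$. Choose a maximal set of points
$w_1,\dots,w_N\in E$ at mutual distances at least $5\e$. Let
$m=\lceil r/\e\rceil$, so that $r\le m\e\le2r$.

For each $i$, lift a descent segment from $w_i$ to the upper half of the
surface. For $0\le j\le m$, let $p_{ij}$ be the point of this lift at height
$\varphi(d(w_i))-j\e$. All these heights lie in the interval \eqref{eq:wall}.
Hence $p_{ij}$ exists, and its projection is within $2\e$ of $w_i$. It follows
that points with different $i$ are at least $\e$ apart horizontally, while
points with the same $i$ are at least $\e$ apart vertically. Moreover,
\[
|p_{ij}-p_{i,j-1}|\le3\e,\qquad|p_{im}-p_{i0}|\ge r,\qquad
|p_{ij}-(x,\varphi(t))|\le(\lambda+4)r .
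\]
Lemma \ref{lem:grid}, with $M=2\lambda+8$, gives $N\lesssim m$.

The disks $B^2(w_i,5\e)$ cover the connected set $E$ and lie in
$\{|d-t|\le6\e\}$. A chain from $x$ to $y$ yields a polygonal path in their
union of length at most $10\e N\lesssim m\e\le2r$. For large $n$ this
contradicts \eqref{eq:nopath}.
\end{proof}

\end{document}
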